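\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\rmd{\mathrm{d}}
\newcommand\CB{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{aspt}[thm]{Assumption}

\begin{document}
\title{Rigorous Heavy Tails for the Randomly Forced\\ Three-Dimensional Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heavy tails in turbulent signals are usually attributed to intermittent instability. This has been justified in conditional Gaussian models, where the instability is prescribed. Here we show that the three-dimensional Navier--Stokes equations generate heavy velocity tails by themselves, out of Gaussian forcing. For a range of power-law noises, at any viscosity, the velocity of any Leray solution at a fixed point exceeds a large level $\lambda$ with probability at least $\exp(-\lambda^{1/11})$. If the unforced equations have a discretely self-similar singularity, as recently announced, the lower bound is polynomial, even when only finitely many modes are forced. The proofs estimate the probability that the random flow follows a singular solution, which may be very unstable, until shortly before it blows up. The first result uses the smoothly forced singular solution constructed by OpenAI.
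\end{abstract}

\section{Introduction}
A turbulent flow is moderate most of the time and violent for short periods. The violent periods matter most in applications, and they are the hardest to sample in experiments and simulations. It is therefore important to know from the equations whether the dynamics can turn Gaussian input into heavy-tailed output.

Majda and Tong \cite{MT} answered this question for the conditional Gaussian model
\begin{equation}\label{eq:MT}
\rmd X_t=-b(u_t)X_t\,\rmd t+\sigma\,\rmd W_t,
\end{equation}
in which $u_t$ is a hidden ergodic diffusion. They showed that a damping which is positive on average, but sometimes negative, gives a polynomial tail. The hidden process stands in for unresolved nonlinear interactions, so the instability is put in by hand. This leaves open whether the equations of fluid motion do the same thing unaided.

We study the standard model of forced turbulence on $\T^3=(\R/2\pi\mathbb Z)^3$:
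\begin{equation}\label{eq:SNS}
\rmd u+\big(\Pi\dv(u\otimes u)-\nu\Delta u\big)\rmd t=\sum_k\sigma_ke_k\,\rmd W^k_t .
\end{equation}
Here $\Pi$ is the Leray projection onto the space $H$ of mean-zero, divergence-free $L^2$ fields. The $e_k$ form a real trigonometric orthonormal basis of $H$, with $-\Delta e_k=|k|^2e_k$, and the $W^k$ are independent Wiener processes. We always assume $0\le\sigma_k\le C|k|^{-s}$ for some $s>1/2$.

The evidence for \eqref{eq:SNS} has pointed toward light velocity tails. The linear Stokes flow is Gaussian. Because the nonlinearity conserves energy, every Galerkin truncation has sub-Gaussian equilibrium tails. An instanton calculation for developed turbulence even predicts tails lighter than Gaussian \cite{FL}. We show that the far tail of the full equation behaves differently.

\subsection{Main results in a simplified setting}
Leray solutions are defined in Section \ref{sec:prelim}. They include the limits of Galerkin approximations, stationary or not. Uniqueness and the Markov property are not assumed. An event involving point values of $u(T)$ is understood to include the continuity of $u(T)$.

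\begin{thm}\label{thm:simple}
Let $u$ be a Leray solution of \eqref{eq:SNS}, with any $\nu>0$ and any initial law. Fix $T>0$ and points $x\ne x'$, and let $\mathcal V$ be either $|u(T,x)|$ or $|u(T,x)-u(T,x')|$. The following hold for all large $\lambda$.
\begin{enumerate}[i)]
\item If $c|k|^{-s}\le\sigma_k\le C|k|^{-s}$ with $1/2<s<5/2$, then
\[
\Prob(\mathcal V>\lambda)\ge\exp(-\lambda^{1/11}).
\]
\item Suppose the unforced equations have a discretely self-similar singularity, as in Assumption \ref{aspt:DSS}. If $s>3/2$ and $\sigma_k>0$ for $|k|\le k_0$, where $k_0$ is an absolute constant, then for some finite $p_*$,
\[
\Prob(\mathcal V>\lambda)\ge\lambda^{-p_*}.
\]
\end{enumerate}
\end{thm}

The two parts have different status. Part i) rests on OpenAI's construction of blowup with a smooth force \cite{OAI}, as presented by Lei and Ren \cite{LR1,LR2}. Section \ref{sec:example} states exactly what we take from it. The noises covered include the Kolmogorov spectrum $s=3/2$ and, for $s>3/2$, noises with finite energy input.

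Part ii) is conditional. Alp\"oge and Buckmaster have announced an unforced, discretely self-similar Type I singularity. We know this announcement only through \cite{LR3,LR4}, the latter of which reports that a numerical certificate is still to be released, so we treat it as a hypothesis. In exchange, part ii) covers forcing on finitely many large scales, which is the usual setting of turbulence theory.

\subsection{Moment behaviors}
In \cite{MT}, tails are classified by the growth of moments. The ratio $\log\E\mathcal V^{2p}/(p\log p)$ tends to $1$ for Gaussian tails and to $2$ for exponential tails. In case i), taking $\lambda=p^{11}$ shows that its lower limit is at least $22$. In particular the velocity has no exponential moment.

In case ii), the structure functions satisfy
\[
\E|u(T,x)-u(T,x')|^p=\infty,\qquad p>p_*.
\]
So no scaling law for them, Kolmogorov's or a multifractal one, can then hold at all orders. The polynomial form of the bound cannot be improved in general. Indeed, stationary Galerkin limits satisfy $\E\|u\|_{10/3}^{10/3}\le C\,\E\|u\|_2^{4/3}\|\nabla u\|_2^2<\infty$ by the usual energy estimates.

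\subsection{Connection to singularities and control}
Singularities have long been expected to leave a trace in tails. The preshocks of Burgers turbulence are a well-known example \cite{EKMS}. When blowup is stable, a support theorem shows that noise triggers it with positive probability, as in \cite{dBD} for the Schr\"odinger equation. That argument is not available here, since the solution of \cite{OAI} is built out of instabilities and uses one specially chosen force. Irreducibility \cite{Fla} makes large velocities possible, but gives no rate. The density of blowup forces in weak norms \cite{CCN} gives no probability either. We know of no earlier proof that the velocity in \eqref{eq:SNS} has a heavy tail.

The mechanism is as follows. On its way to velocity $\lambda$, a collapsing flow passes through about $\log\lambda$ dyadic scales. At each scale, the number of modes that can derail it is polynomial in the local Reynolds number. The noise does not have to supply the large velocity. It only has to leave those modes undisturbed. The price of this does not depend on how weak the noise is at that scale, because the same noise causes both the disturbance and its correction.

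Several tools are borrowed. Girsanov's theorem with a feedback on determining modes comes from the ergodic theory of two-dimensional flows \cite{EMS}. We localize the feedback jointly in frequency and in distance to the singular point, in the manner of Bony's second microlocalization \cite{Bony}. Section \ref{sec:poly} uses the familiar finite-codimension argument for self-similar blowup (see for example \cite{MRRS}), together with Shirikyan's three-dimensional version \cite{Sh1,Sh2} of Agrachev--Sarychev controllability.

\subsection{Arrangement and preliminaries}\label{sec:prelim}
Sections \ref{sec:stretch} and \ref{sec:poly} prove the general statements behind parts i) and ii). The main arguments are given in the text. Supporting estimates, and the deduction of Theorem \ref{thm:simple}, are in the appendix.

Replacing $u(t)$ by $\nu^{-1}u(t/\nu)$, we take $\nu=1$. Write $L=\partial_t-\Delta$ and
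\[
z^r(t)=\sum_k\sigma_ke_k\int_r^te^{-|k|^2(t-t')}\rmd W^k_{t'},\qquad
\CB_rF(t)=-\int_r^te^{(t-t')\Delta}\Pi\dv F(t')\,\rmd t'.
\]
The field $z^r$ is continuous because $s>1/2$, and it is independent of the past $\mathcal F_r$. We use the pathwise form of the energy inequality, in the spirit of \cite{FR}.

\begin{defn}
A Leray solution is a progressively measurable $H$-valued process $u$, on a filtered space for which the $W^k$ are Wiener processes, with the following almost sure properties. The field $w=u-z^0$ is weakly continuous, belongs to $L^\infty_{loc}L^2\cap L^2_{loc}H^1$, and solves $Lw+\Pi\dv(u\otimes u)=0$. For almost every $r$ and all $t\ge r$,
\begin{equation}\label{eq:energy}
\tfrac12\|w(t)\|_2^2+\int_r^t\|\nabla w\|_2^2\le\tfrac12\|w(r)\|_2^2+\int_r^t\langle u\cdot\nabla w,z^0\rangle .
\end{equation}
\end{defn}

We also use the standard local theory \cite{Giga} for the mild equation
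\begin{equation}\label{eq:mild}
u(t)=e^{(t-r)\Delta}u_0+z(t)+\CB_r(u\otimes u)(t).
\end{equation}
For $u_0\in H\cap L^6$ and a continuous $H$-valued field $z$, there is a unique maximal solution that is locally bounded in $L^6$. It is continuous in $(t,x)$ for $t>r$. If it exists on $[r,T]$, so does the solution with nearby data $(u_0,z)\in L^6\times L^\infty$, and $u(t)\in L^\infty$ is Lipschitz in these data. The neighborhood and the Lipschitz constant are uniform when $\sup_t\|u\|_6$, $\|z\|_\infty$ and $(t-r)^{-1}$ are bounded.

Call a deterministic time $r$ \emph{good} if, almost surely, $w(r)\in H^1$ and \eqref{eq:energy} holds from $r$. By Fubini's theorem, almost every time is good. Given a good time $r$ and a force $g$, let $u^g$ solve \eqref{eq:mild} with
\[
u_0=u(r),\qquad z(t)=z^r(t)+\int_r^te^{(t-t')\Delta}g(t')\,\rmd t'.
\]
Events involving $u^g(T)$ include its existence up to time $T$.

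\begin{lem}\label{lem:ws}
For a good time $r$, almost surely $u$ equals the mild solution $u^0$ for as long as the latter exists. Every time interval contains a good $r$ with $\Prob(u(r)\in L^\infty)>0$.
\end{lem}

\begin{lem}\label{lem:gir}
Let $r<T$ be good. Let $g$ be progressively measurable and $H$-valued, and suppose that $\int_r^T\sum_k\sigma_k^{-2}\langle g,e_k\rangle^2\rmd t\le K$ for a constant $K$, with $0/0=0$. Then for every Borel set $A$ of continuous fields,
\[
\Prob(u(T)\in A)\ge e^{-K}\,\Prob(u^g(T)\in A)^2 .
\]
\end{lem}

Throughout, $\tau$ is the small time that remains until blowup. Constants $c,C$ never depend on $\tau$.

\section{Stretched exponential tails from forced blowup}\label{sec:stretch}
We place the singular point at $(t,x)=(0,0)$. For $-1\le t\le0$, define the distance to it by
\[
\rho(t,x)=\big(|t|+d(x)^2\big)^{1/2},\qquad d(x)^2=\sum_{i=1}^34\sin^2(x_i/2).
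\]
Note that $\rho<4$ and $|\rho(t,x)-\rho(t',x')|\le|t-t'|^{1/2}+d(x-x')$.

\begin{aspt}\label{aspt:U}
There are $\kappa\in[0,1]$ and a smooth $H$-valued field $U$ on $[-1,0)\times\T^3$ such that
\[
LU+\Pi\dv(U\otimes U)=f,\qquad \sup_t\|f(t)\|_{H^3}<\infty,\qquad |U|\le C\rho^{-1-\kappa},
\]
and $\|U(t)\|_\infty\ge c|t|^{-1/2}$ for $t$ near $0$.
\end{aspt}

Nothing is assumed about the stability of $U$.

\begin{thm}\label{thm:shadow}
Suppose Assumption \ref{aspt:U} holds, and $c|k|^{-s}\le\sigma_k\le C|k|^{-s}$ with $1/2<s<5/2$. For every Leray solution and $T>0$ there is $C$ such that, for all $x_0\in\T^3$ and small $\tau$,
\[
\Prob\big(\|u(T,x_0+\cdot)-U(-\tau)\|_\infty\le C\big)\ge\exp\big(-C\tau^{-9\kappa/2}\log(1/\tau)\big).
\]
\end{thm}

For $\kappa=0$ the right side is a power of $\tau$. In the rest of this section $\alpha=s-\frac12\in(0,2)$, which is the regularity exponent of $z^r$, and $I=[-a,-\tau]$ with $\tau<a\le1$.

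\subsection{Building the control}
Suppose a flow is bounded by $R/\rho$. At distance $\rho$ from the singular point, viscosity then dominates at frequencies much larger than $R/\rho$. We use a force to remove all lower frequencies from the perturbation. What remains can be found by contraction.

\begin{prop}\label{prop:control}
Let $R\ge64$. Let $\bar U$ and $S$ be measurable vector and matrix fields on $I\times\T^3$ with
\begin{equation}\label{eq:US}
|\bar U|\le R\rho^{-1},\qquad|S|\le R\rho^{\alpha-1}.
\end{equation}
There are $H$-valued fields $v$ and $g$ with $v(-a)=0$ such that
\begin{gather*}
Lv+\Pi\dv\big(S+\bar U\otimes v+v\otimes\bar U+v\otimes v\big)=g,\\
|v|\le\rho^\alpha,\qquad\int_I\|g\|_{H^s}^2\,\rmd t\le CR^9\log(R/\tau),
\end{gather*}
where $C$ depends only on $\alpha$. If $\bar U,S$ are random and progressively measurable, so are $v,g$.
\end{prop}

\begin{proof}
Let $\Delta_j$, $j\ge0$, be smooth Littlewood--Paley projections to $2^{j-1}\le|k|\le2^{j+1}$ that sum to the identity on $H$. For a matrix field $F$, put $\|F\|=\sup\rho^{1-\alpha}|F|$ and
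\[
\psi_j=\curl(-\Delta)^{-1}\Delta_j\CB_{-a}F,\qquad\text{so that}\qquad\CB_{-a}F=\sum_j\curl\psi_j.
\]
Appendix \ref{app:stretch} verifies that, for every $n\ge0$,
\begin{equation}\label{eq:block}
|\nabla^n\psi_j|+4^{-j}|\nabla^n\partial_t\psi_j|\le C_n\|F\|\,2^{j(n-2)}(\rho+2^{-j})^{\alpha-1}.
\end{equation}

Take a smooth $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$. For $N\ge1$ set $\chi_j=\chi(4^j\rho^2/N^2)$. Then $|\partial_t^m\nabla^n\chi_j|\le C_{m,n}2^{j(2m+n)}$, uniformly in $N$. Define
\[
\mathcal KF=\sum_j\curl\big((1-\chi_j)\psi_j\big).
\]
At a given point only the terms with $2^j\rho\ge N$ contribute. So \eqref{eq:block} gives, with some $C_0\ge1$,
\begin{equation}\label{eq:gain}
|\mathcal KF|\le C\|F\|\rho^{\alpha-1}\sum_{2^j\rho\ge N}2^{-j}\le\frac{C_0}{N}\|F\|\rho^\alpha .
\end{equation}

Let $F(v)=S+\bar U\otimes v+v\otimes\bar U+v\otimes v$, and consider the unit ball of the norm $\sup\rho^{-\alpha}|v|$. In this ball $|v|\le64/\rho\le R/\rho$. Hence $\|F(v)\|\le4R$, and $F$ has Lipschitz constant at most $4R$. Choose $N=8C_0R$. By \eqref{eq:gain}, the map $v\mapsto\mathcal KF(v)$ is a contraction of the ball. Its fixed point solves the stated equation with
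\[
g=\sum_jg_j,\qquad g_j=-L\curl(\chi_j\psi_j),
\]
where $\psi_j$ is built from $F(v)$. The value of $\mathcal KF$ at time $t$ uses $F$ only up to time $t$. So Picard iteration preserves progressive measurability.

It remains to bound $g$. The term $g_j$ is supported in $\{\rho\le2N2^{-j}\}$. This set has space-time measure at most $C(N2^{-j})^5$, and on it $(\rho+2^{-j})^{\alpha-1}\le3N2^{j(1-\alpha)}$. Thus $|\nabla^ng_j|\le CRN2^{j(n+2-\alpha)}$ by \eqref{eq:block}, and
\[
\|g_j\|_{L^2H^n}\le CRN^{7/2}\,2^{j(n-s)} .
\]
By interpolation this holds for all real $n\in[0,3]$. For $i\le j$ it follows that
\[
|\langle g_i,g_j\rangle_{L^2H^s}|\le\|g_i\|_{L^2H^{s+1/2}}\|g_j\|_{L^2H^{s-1/2}}\le CR^9\,2^{-(j-i)/2}.
\]
Finally, $\rho\ge\sqrt\tau$ on $I$, so $g_j=0$ once $2^j>2N/\sqrt\tau$. Summing over $i$ and $j$ completes the proof.
\end{proof}

\subsection{Noise that is quiet at one point}
To apply Proposition \ref{prop:control}, the noise must be small near the singular point. Its value at $x=0$ fluctuates too much in time for this. However, a uniform velocity only carries the singularity along, so we can move $U$ with it. Put
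\[
z=z^{-a},\qquad b(t)=z(t,0),\qquad X(t)=\int_{-a}^tb(t')\,\rmd t'.
\]

\begin{lem}\label{lem:quiet}
There are $M,C$, independent of $a$ and of $\tau\le1/2$, such that the event
\[
G=\big\{|z|\le M\ \text{ and }\ |z-b|\le M\rho^\alpha\ \text{ on }I\times\T^3,\quad|X(-\tau)|\le\tau^2\big\}
\]
has probability at least $\tau^C$.
\end{lem}

\subsection{Following the singular flow}
\begin{proof}[Proof of Theorem \ref{thm:shadow}]
A translate of $\{e_k\}$ is a basis of the same kind, so we may take $x_0=0$. By Lemma \ref{lem:ws}, there are a good time $r$ with $a_0:=T-r\in(0,\frac12]$ and a constant $M_0$ such that $\Omega_0=\{\|u(r)\|_\infty\le M_0\}$ has positive probability. Let $u_0=u(r)1_{\Omega_0}$. Shift time so that $[r,T]$ becomes $I$, with $a=a_0+\tau$.

After multiplying $U$ by a cutoff in time, which preserves Assumption \ref{aspt:U}, we may suppose $U=0$ for $t\le-a_0/2$. Take a smooth $\vartheta(t)$ that equals $1$ for $t\le-3a_0/4$ and $0$ for $t\ge-a_0/2$. Define the adapted fields
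\[
V=\vartheta(t)e^{(t+a)\Delta}u_0,\qquad U^X(t,x)=U(t,x-X(t)),\qquad\bar U=U^X+z+V.
\]
The fields $U^X$ and $V$ are never nonzero at the same time. Also
\[
LU^X=(LU)^X-b\cdot\nabla U^X,\qquad b\cdot\nabla U^X=\Pi\dv(U^X\otimes b+b\otimes U^X).
\]
Therefore
\begin{equation}\label{eq:approx}
L\bar U+\Pi\dv(\bar U\otimes\bar U)=Lz+\bar g+\Pi\dv S,\qquad\bar g=f^X+\vartheta'e^{(t+a)\Delta}u_0,
\end{equation}
where
\[
S=U^X\otimes(z-b)+(z-b)\otimes U^X+(z+V)\otimes(z+V)-b\otimes b .
\]
The norm $\|\bar g\|_{H^3}$ is bounded by a deterministic constant.

On $G$ we have $|X(t)|\le\tau^2+M|t|\le C|t|^{1/2}$. Hence $\rho(t,x)\le C\rho(t,x-X(t))$, and
\[
|U^X|\le C\rho^{-1-\kappa}\le C\tau^{-\kappa/2}\rho^{-1}.
\]
Moreover $|V|\le C\rho^\alpha$, since $V$ is bounded and vanishes where $\rho^2\le a_0/2$. The last two terms of $S$ together are thus at most $C|z-b+V|\le C\rho^\alpha$. So \eqref{eq:US} holds on $G$ with $R=C\tau^{-\kappa/2}$.

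For every sample, apply Proposition \ref{prop:control} after setting $\bar U$ and $S$ to zero at the points where \eqref{eq:US} fails. This gives progressively measurable $v$ and $g$. Since $\sigma_k\ge c|k|^{-s}$, the force $\bar g+g$ satisfies the hypothesis of Lemma \ref{lem:gir} with
\[
K=C\tau^{-9\kappa/2}\log(1/\tau).
\]
On $\Omega_0\cap G$ nothing has been set to zero. Adding \eqref{eq:approx} to the equation for $v$ then shows that $u^{\bar g+g}=\bar U+v$ on $I$.

Parabolic smoothing over a time $c|t|^{1+\kappa}$ gives $\|\nabla U(t)\|_\infty\le C|t|^{-1-\kappa}$. So on $\Omega_0\cap G$,
\[
\|u^{\bar g+g}(-\tau)-U(-\tau)\|_\infty\le\tau^2\|\nabla U(-\tau)\|_\infty+M+16\le C.
\]
By independence, $\Prob(\Omega_0\cap G)\ge\Prob(\Omega_0)\tau^C$. Lemma \ref{lem:gir} now gives the claim.
\end{proof}

\subsection{Example: the smoothly forced singularity}\label{sec:example}
We quote the following from \cite{OAI}, in the form of \cite[Theorem 1.1]{LR2}, with the blowup time moved to $0$. For some $0<\delta<1/200$ there is a smooth solution $U$ of the Navier--Stokes equations on $[-1,0)\times\R^3$ with a force in $C_c^\infty$. It vanishes near $t=-1$, its velocity and pressure are supported in a fixed compact set, and $\|U(t)\|_\infty\ge c|t|^{-(1+\delta)/2}$ near $t=0$.

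We also need an upper bound on $U$. This is not displayed in the theorem just quoted. It is read from the construction, whose estimates we cite and do not reprove. The solution is bounded away from the point $(0,0)$. Near that point, let $\varrho$ be the distance to the $x_3$-axis, and define the similarity scale $\ell$ by
\[
|t|=\ell^2(1-Z^2),\qquad x_3=\ell^{1-\delta}Z,\qquad|Z|\le1.
\]
Then $U$ is a background flow plus corrections, with the following sizes.
\begin{itemize}
\item The background is $O(\ell^{-1-\delta})$ \cite[Section 1.1(ii)]{LR2}.
\item The corrections are supported where $\varrho\asymp\ell$, and they are also $O(\ell^{-1-\delta})$. The leading pulses have size $\ell^{-1-\delta/2}$ up to powers of $|\log\ell|$, and later corrections are smaller \cite[Section 1.3 and Sections 3--5]{LR2}.
\item For $\varrho\ge C\ell$, the solution is an explicit swirl of size $O(\varrho^{-1-\delta})$ \cite[Section 1.1(vi), Theorem 1.1(ii)]{LR2}.
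\end{itemize}
Thus $|U|\le C\max(\varrho,\ell)^{-1-\delta}$, while $|t|^{1/2}+|x|\le C\max(\varrho,\ell)^{1-\delta}$. Rescale $U$ so that its support lies in the unit ball, extend it by zero to earlier times, and periodize. Assumption \ref{aspt:U} then holds with
\begin{equation}\label{eq:kappa}
\kappa=\frac{2\delta}{1-\delta},\qquad9\kappa<\frac{18}{199}<\frac1{11}.
\end{equation}
A smaller $\delta$ lowers the exponent $1/11$ in Theorem \ref{thm:simple} accordingly.

\section{Polynomial tails from self-similar blowup}\label{sec:poly}
The control in Section \ref{sec:stretch} acts at every scale, so it needs noise at every scale. An unforced self-similar singularity has only finitely many unstable directions. They can all be adjusted once, at the start, through the lowest modes.

\begin{aspt}\label{aspt:DSS}
There are $\mu>1$ and a nonzero smooth mild solution $U$ of the unforced Navier--Stokes equations on $(-\infty,0)\times\R^3$ such that
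\[
U(t,x)=\mu U(\mu^2t,\mu x),\qquad|U(t,x)|\le C\big(|t|^{1/2}+|x|\big)^{-1}.
\]
\end{aspt}

Let $D=[-\pi,\pi)^3$, and let $H_0$ be the span of the $e_k$ with $|k|\le k_0$. The constant $k_0$ is fixed by the following result.

\begin{thm}[Shirikyan \cite{Sh1,Sh2}]\label{thm:Sh}
There is $k_0$ with the following property. Let $t_0<t_1$, $\epsilon>0$ and $\bar u\in H\cap H^1$, and let $\mathcal C\subset H\cap H^1$ be compact. There is a continuous map $\eta:\mathcal C\to L^2(t_0,t_1;H_0)$ such that, for each $\phi\in\mathcal C$, the deterministic strong solution with initial value $\bar u$ and force $\eta(\phi)$ exists on $[t_0,t_1]$ and ends within $\epsilon$ of $\phi$ in $H^1$.
\end{thm}

The main result of this section is the following.

\begin{thm}\label{thm:poly}
Suppose Assumption \ref{aspt:DSS} holds, $s>3/2$, and $\sigma_k>0$ for $|k|\le k_0$. There is $\theta\in(0,\frac12)$ with the following property. For every Leray solution, $T>0$, $x\in\T^3$, and family of points $x_\tau\to0$, there is $C$ such that for small $\tau$,
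\[
\Prob\big(\|u(T,x-x_\tau+\cdot)-U(-\tau)\|_{L^\infty(D)}\le3\tau^{\theta-1/2}\big)\ge\tau^C .
\]
\end{thm}

\subsection{Finitely many unstable directions}
On $\R^3$ the kernel of $e^{t\Delta}\Pi\dv$ is bounded by $C(|x|+\sqrt t)^{-4}$. So $\CB_r$ acts on bounded fields on $\R^3$, and it agrees with the earlier definition on periodic ones. For fields on $[-a,0)$ and $0<\theta<\frac12$, put
\[
[v]=\sup_t|t|^{1/2-\theta}\|v(t)\|_\infty,\qquad[F]_*=\sup_t|t|^{1-\theta}\|F(t)\|_\infty .
\]
The kernel bound gives $[\CB_{-a}F]\le C[F]_*$. For a field $y$ on $\R^3$, write $y_a(x)=a^{\theta-1/2}y(x/\sqrt a)$.

\begin{lem}\label{lem:linear}
There are $\theta\in(0,\frac12)$, a constant $C$, and a finite-dimensional space $Y$ of divergence-free $C_c^\infty$ fields with the following property. Let $a=\mu^{-2m}$ for an integer $m\ge0$. On fields $F$ with $[F]_*<\infty$ that vanish at spatial infinity, there is a linear map $F\mapsto(v,y)$ with $y\in Y$ such that
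\[
v=e^{(t+a)\Delta}y_a+\CB_{-a}(U\otimes v+v\otimes U+F),\qquad[v]+\|y\|_\infty\le C[F]_* .
\]
\end{lem}

\begin{proof}
By self-similarity it suffices to treat $a=1$. Let $\mathcal X$ be the space of continuous divergence-free fields that vanish at infinity, with the sup norm. Put $v_n(x)=\mu^{-n}v(-\mu^{-2n},\mu^{-n}x)$. Rescaling each period to $[-1,-\mu^{-2}]$, we find
\[
v_{n+1}=\Phi v_n+f_n,\qquad v_0=y,\qquad\|f_n\|_\infty\le C\mu^{-2n\theta}[F]_* .
\]
Here $\Phi$ is the period map on $\mathcal X$ for $F=0$, and $f_n$ is linear in $F$.

The heat flow contributes to $\Phi$ an operator of norm at most $\mu^{-1}$. The remainder is $\CB_{-1}$ applied to a field bounded by $C\|v_n\|_\infty/(1+|x|)$. On the unit ball of $\mathcal X$ its values are equicontinuous and decay uniformly, so it is compact. Hence the spectrum of $\Phi$ outside the closed disc of radius $\mu^{-1}$ consists of isolated eigenvalues of finite multiplicity.

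Choose $\theta\in(0,\frac12)$ so that the circle of radius $\mu^{-2\theta}$ misses the spectrum. Let $P_+$ and $P_-$ be the spectral projections outside and inside this circle. Then $P_+$ has finite rank, and for some $\gamma<1$,
\[
\|\Phi^nP_-\|\le C(\gamma\mu^{-2\theta})^n,\qquad\|\Phi^{-n}P_+\|\le C(\gamma\mu^{2\theta})^n .
\]
Divergence-free $C_c^\infty$ fields are dense in $\mathcal X$. So we can choose $Y$ such that $P_+:Y\to P_+\mathcal X$ is bijective. Define $y\in Y$ by $P_+y=-\sum_{i\ge0}\Phi^{-i-1}P_+f_i$. Then
\[
v_n=\Phi^nP_-y+\sum_{i<n}\Phi^{n-i-1}P_-f_i-\sum_{i\ge n}\Phi^{n-i-1}P_+f_i .
\]
It follows that $\|v_n\|_\infty\le C\mu^{-2n\theta}[F]_*$. Undoing the rescaling on each period gives the bound on $[v]$.
\end{proof}

The nonlinear version on the torus follows by contraction, as shown in Appendix \ref{app:poly}. Let $B$ be the closed unit ball of $Y$ in the sup norm.

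\begin{prop}\label{prop:codim}
For every sufficiently small $a=\mu^{-2m}$, there is an affine family of smooth fields $\phi_y\in H$, $y\in Y$, with the following property. Let $\zeta$ be a periodic field on $[-a,0)$ with $\|\zeta\|_\infty\le1$. Then there is $y=y(\zeta)\in B$, continuous in $\zeta$, such that
\begin{equation}\label{eq:pert}
u=e^{(t+a)\Delta}\phi_y+\zeta+\CB_{-a}(u\otimes u)
\end{equation}
has a periodic solution with $|u-U|\le2|t|^{\theta-1/2}$ on $[-a,0)\times D$.
\end{prop}

\subsection{Steering with the lowest modes}
The right value of $y$ depends on the future of the noise, so it cannot be selected by an adapted control. We guess it from a finite list instead.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take $x=0$. Fix a good time $r<T$, and fix $a<T-r$ as in Proposition \ref{prop:codim}. Put $T_1=T-a$. Since $s>3/2$, we have $u(r)\in H^1$ almost surely. Let $\bar u$ be a point in the support of its law in $H^1$.

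\emph{Step 1: reaching $\phi_y$.} The family $\{\phi_y:y\in B\}$ is compact in every Sobolev space. Choose $0<h<\min(a,T_1-r)$ so that the unforced solution from each $\phi_y$ stays within $\frac18$ of $\phi_y$ in $L^\infty$ for a time $2h$. Apply Theorem \ref{thm:Sh} on $[r,T_1-h]$, and extend the resulting controls $\eta_y$ by zero. If the accuracy there is high enough, the local theory puts the controlled deterministic solutions within $\frac14$ of $\phi_y$ in $L^\infty$ on $[T_1,T_1+h]$.

By compactness, these solutions are bounded in $L^6$ uniformly in $y$. They therefore tolerate small changes of the data, uniformly in $y$. So we may replace the $\eta_y$ by their projections onto a fixed finite-dimensional subspace $\Lambda\subset L^2(r,T_1-h;H_0)$. We may also choose $\epsilon\in(0,\frac18)$ such that, on the event
\[
G=\big\{\|u(r)-\bar u\|_{H^1}\le\epsilon,\ \ |z^r|\le\epsilon\text{ on }[r,T+1]\times\T^3\big\},
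\]
we have
\[
\|u^{\eta_y}(t)-\phi_y\|_\infty\le\tfrac12\qquad\text{for }y\in B,\ t\in[T_1,T_1+h].
\]
The two conditions defining $G$ are independent and each has positive probability. Thus $\Prob(G)>0$, and $G$ does not depend on $\tau$.

\emph{Step 2: one control succeeds.} Fix a sample in $G$ and a small $\tau$. The shifted field $u^{\eta_y}(t+T+\tau,\cdot-x_\tau)$ solves \eqref{eq:pert} with
\[
\zeta_y(t)=e^{(t+a)\Delta}\big(u^{\eta_y}(T_1+\tau,\cdot-x_\tau)-\phi_y\big)+z^{T_1+\tau}(t+T+\tau,\cdot-x_\tau).
\]
This field is continuous in $y$, and $\|\zeta_y\|_\infty\le\frac12+C|x_\tau|+2\epsilon\le1$. By Brouwer's theorem, the map $y\mapsto y(\zeta_y)$ has a fixed point in $B$. For this $y$, Proposition \ref{prop:codim} and uniqueness give
\begin{equation}\label{eq:hit}
\begin{gathered}
\|u^{\eta_y}(T,\cdot-x_\tau)-U(-\tau)\|_{L^\infty(D)}\le2\tau^{\theta-1/2},\\
\|u^{\eta_y}(t)\|_\infty\le C(T+\tau-t)^{-1/2}\quad\text{on }[T_1,T].
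\end{gathered}
\end{equation}

\emph{Step 3: polynomial accuracy is enough.} Let $\eta\in\Lambda$ satisfy $\|\eta-\eta_y\|\le\tau^n$, and put $e(t)=\|u^\eta(t)-u^{\eta_y}(t)\|_\infty$. The local theory gives $e(T_1)\le C\tau^n$. On a later interval $[t,t+l]$, as long as $e\le1$, the mild equation gives
\[
\sup e\le e(t)+C\sqrt l\,\big(1+\sup\|u^{\eta_y}\|_\infty\big)\sup e .
\]
By \eqref{eq:hit}, the error at most doubles when $l=c(T+\tau-t)$. We can cover $[T_1,T]$ by $C\log(1/\tau)$ such intervals. So for a fixed large $n$, the solution $u^\eta$ exists up to time $T$ and $e(T)\le1$.

The bounded set $\{\eta_y:y\in B\}$ has a deterministic $\tau^n$-net with at most $C\tau^{-n\dim\Lambda}$ elements. For each sample in $G$, some element $\eta$ of the net makes $u^\eta(T)$ satisfy the inequality in the theorem. Hence one fixed element does so with probability at least $c\tau^{n\dim\Lambda}$. Since $\sigma_k>0$ for $|k|\le k_0$, Lemma \ref{lem:gir} applies to this element with $K\le C$, and the claim follows.
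\end{proof}

\section{Conclusion}
In \eqref{eq:MT}, heavy tails arise because staying unstable for a time of order $\log\lambda$ has only a polynomial cost. In the Navier--Stokes equations, the same role is played by following a singular flow through about $\log\lambda$ scales. Theorem \ref{thm:shadow} turns the known forced singularity into a velocity tail far heavier than exponential. Theorem \ref{thm:poly} shows that a self-similar singularity gives a polynomial tail under large-scale forcing alone.

We have not proved a polynomial tail unconditionally, nor an unconditional bound for noises with $s\ge5/2$. The exponents are not claimed to be sharp. All bounds concern $\lambda\to\infty$ at fixed viscosity, so they are compatible with nearly Gaussian histograms over the range seen in experiments. They do not show that \eqref{eq:SNS} blows up with positive probability.

\appendix
\section*{Appendix}
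\setcounter{section}{1}
\setcounter{equation}{0}

\subsection{General tools}
\begin{proof}[Proof of Lemma \ref{lem:ws}]
At a good time, $u(r)=w(r)+z^0(r)\in L^6$, so $u^0$ is defined. On compact subintervals of its lifespan, $u^0\in L^\infty L^6$. Hence $u^0-z^0$ lies in $CL^2\cap L^2H^1$ and satisfies the energy equality. As in Serrin's uniqueness argument, add this equality to \eqref{eq:energy} and subtract the identity for the cross term. For $\omega=u-u^0$ we get
\[
\tfrac12\|\omega(t)\|_2^2+\int_r^t\|\nabla\omega\|_2^2\le\int_r^t\langle\omega\cdot\nabla\omega,u^0\rangle\le C\int_r^t\|u^0\|_6\|\omega\|_2^{1/2}\|\nabla\omega\|_2^{3/2}.
\]
Young's and Gronwall's inequalities give $\omega=0$. In particular $u(t)\in L^\infty$ for $t$ in a random, nonempty interval just after $r$. So $\Prob(u(r')\in L^\infty)>0$ for all good $r'>r$ close enough to $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gir}]
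Put $h_k=\sigma_k^{-1}\langle g,e_k\rangle$ and $\mathcal Z=\exp(-\int_r^Th\cdot\rmd W-\frac12\int_r^T|h|^2)$. Under $\mathcal Z\,\rmd\Prob$, the process $W+\int_r^\cdot h$ is a Wiener process, and the law on $\mathcal F_r$ is unchanged. So under this measure $u^g$ has the law that $u^0$ has under $\Prob$. Also $\E\mathcal Z^{-1}\le e^K$. By the Cauchy--Schwarz inequality,
\[
\Prob(u^g(T)\in A)^2\le\E\big[\mathcal Z1_{u^g(T)\in A}\big]\,\E\mathcal Z^{-1}\le e^K\,\Prob(u^0(T)\in A).
\]
By Lemma \ref{lem:ws}, the last probability is at most $\Prob(u(T)\in A)$.
\end{proof}

\subsection{Stretched exponential tails}\label{app:stretch}
\begin{proof}[Proof of \eqref{eq:block}]
We have $L\psi_j=M_jF$ and $\psi_j(-a)=0$, where $M_j=-\curl(-\Delta)^{-1}\Delta_j\Pi\dv$. This is a smooth multiplier of order zero supported at $|k|\asymp2^j$. So for $t\ge0$, the kernel of $\nabla^ne^{t\Delta}M_j$ is bounded by
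\[
C_n2^{j(n+3)}e^{-c4^jt}(1+2^jd(x))^{-5}.
\]
Since $|\alpha-1|\le1$,
\[
\rho(t',x')^{\alpha-1}\le(\rho(t,x)+2^{-j})^{\alpha-1}\big(1+2^j|t-t'|^{1/2}+2^jd(x-x')\big)\Big(1+\frac{2^{-j}}{d(x')}\Big).
\]
Moreover, uniformly in $x$ and $j$,
\[
\int_{\T^3}2^{3j}(1+2^jd(x-x'))^{-4}\Big(1+\frac{2^{-j}}{d(x')}\Big)\rmd x'\le C .
\]
In Duhamel's formula the time integral contributes a factor $C4^{-j}$, which gives the bound on $\nabla^n\psi_j$. The same estimate with $t'=t$ bounds $\nabla^nM_jF$. The identity $\partial_t\psi_j=\Delta\psi_j+M_jF$ gives the rest.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quiet}]
We use two facts about a centered Gaussian measure and closed symmetric convex sets. The probability of a finite intersection is at least the product of the probabilities \cite{Royen}. Increasing the covariance cannot increase the probability of such a set \cite{And}.

Write $z=\sum_kz_k(t)e_k$ on $[-a,0]$. The $z_k$ are independent, and
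\[
\E z_k(t)^2\le C|k|^{-2\alpha-3},\qquad\E|z_k(t)-z_k(t')|^2\le C|k|^{-2\alpha-3}\min(1,|k|^2|t-t'|).
\]
For $n\ge0$ and $x\in[-\pi,\pi]^3$, set
\[
A_n=\sum_{|k|<2^n}z_k(0)\nabla e_k(0),\qquad Z_n(t,x)=z(t,x)-b(t)-A_nx,\qquad Q_n=\{\rho\le4\cdot2^{-n}\}.
\]
Take two points of $Q_n$ at parabolic distance $2^{-n}h$, so that $h\le C$. We bound the variance of the increment of $Z_n$ between them. A mode with $|k|\ge2^n$ contributes at most $C|k|^{-2\alpha-3}(|k|2^{-n}h)^\alpha$. A mode with $|k|<2^n$ enters $Z_n$ as
\[
z_k(t)\big(e_k(x)-e_k(0)-\nabla e_k(0)x\big)+\big(z_k(t)-z_k(0)\big)\nabla e_k(0)x,
\]
and contributes at most $C|k|^{-2\alpha-3}(|k|2^{-n})^4h^2$. Since $0<\alpha<2$, the total is at most $C4^{-n\alpha}h^\alpha$.

As $Z_n(0,0)=0$, Dudley's entropy bound gives $\E\sup_{Q_n}|Z_n|\le C2^{-n\alpha}$. Similarly $\E\sup|z|\le C$. So for a large $M_1$, each of the events
\[
\{\sup|z|\le M_1\},\qquad\{\sup_{Q_n}|Z_n|\le M_12^{-n\alpha}\},\quad0\le n\le J:=\lceil\log_2(4/\sqrt\tau)\rceil,
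\]
has probability at least $\frac12$.

Next let $\xi_n$ be a fixed entry of the matrix $2^{n(\alpha-1)}A_n$. Then $\xi_0=0$ and $\xi_n=2^{\alpha-1}\xi_{n-1}+\gamma_n$, where the $\gamma_n$ are independent centered Gaussians of variance at most $C_1$. If all these variances equal $C_1$, each step from $[-1,1]$ lands in $[-1,1]$ with probability at least $c$. By \cite{And}, we therefore have $\Prob(\max_{n\le J}|\xi_n|\le1)\ge c^J$ in general. Finally, $X(-\tau)$ is centered Gaussian with bounded covariance, so $\Prob(|X(-\tau)|\le\tau^2)\ge c\tau^6$.

All these events are symmetric and convex. By \cite{Royen}, their intersection has probability at least $\tau^C$. Every point of $I\times\T^3$ satisfies $2<2^n\rho\le4$ for some $n\le J$. On the intersection, at such a point,
\[
|z-b|\le|Z_n|+|A_nx|\le C2^{-n\alpha}\le M\rho^\alpha .\qedhere
\]
\end{proof}

\subsection{Polynomial tails}\label{app:poly}
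\begin{proof}[Proof of Proposition \ref{prop:codim}]
The field $\Psi(x)=\int_0^1\varsigma\,U(-a,\varsigma x)\times x\,\rmd\varsigma$ is bounded uniformly in $a$, and $\curl\Psi=U(-a)$. Let $U_a=\curl(\chi(|x|^2)\Psi)$, with $\chi$ as in Section \ref{sec:stretch}. Then $U_a$ is supported in $|x|\le2$, and $|U_a-U(-a)|\le C$ on $\R^3$. For small $a$, each $y_a$ is also supported in $|x|\le2$. Let $\phi_y$ be the periodization of $U_a+y_a$.

Consider pairs $(v,q)$ with $[v],[q]\le1$, where $v$ is defined on $\R^3$ and $q$ on $D$. Let $u$ be the periodic extension of $(U+v+q)|_D$, and set
\[
F=1_D\,u\otimes u-U\otimes U-U\otimes v-v\otimes U .
\]
Let $(v',y)$ be given by Lemma \ref{lem:linear} for this $F$. On $D$ define
\[
q'=\zeta+e^{(t+a)\Delta}\big(\phi_y-U(-a)-y_a\big)+\CB_{-a}(1_{D^c}\,u\otimes u).
\]
At a fixed point of $(v,q)\mapsto(v',q')$ we have
\[
U+v=e^{(t+a)\Delta}(U(-a)+y_a)+\CB_{-a}(1_D\,u\otimes u).
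\]
Adding $q$ gives \eqref{eq:pert} on $D$, and hence everywhere by periodicity.

Below, $o(1)$ refers to $a\to0$, and $\delta$ denotes the difference of a quantity between two pairs. On $D$ we have $F=U\otimes q+q\otimes U+(v+q)\otimes(v+q)$, and the last term has norm at most $4a^\theta$. On $D^c$ we have $|U|\le C$, so $F$ has norm at most $Ca^{1/2}$ there. The differences are estimated in the same way. Therefore, with some $C_1\ge1$,
\begin{equation}\label{eq:v}
[v']+\|y\|_\infty\le C_1[q]+o(1),\qquad[\delta v']+\|\delta y\|_\infty\le C_1[\delta q]+o(1)[\delta v].
\end{equation}

We turn to $q'$. A field bounded by $C$ has norm $[\,\cdot\,]\le Ca^{1/2-\theta}=o(1)$. This takes care of $\zeta$. The field $\phi_y-U(-a)-y_a$ consists of $U_a-U(-a)$ and the nontrivial translates of $U_a+y_a$. These translates lie at distance at least $1$ from $D$, and each has $L^1$ norm at most $C(1+\|y\|_\infty)$. So the second term of $q'$ is bounded on $D$, and its difference is at most $C\|\delta y\|_\infty$.

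For the third term, split $u=u_1+u_2$, where $u_1$ is the periodic extension of $U|_D$. The product $u_2\otimes u_2$ contributes at most $Ca^\theta$ to $[q']$. The other products are bounded by $Cd(x)^{-2}|t|^{\theta-1/2}$. The singularities of $d^{-2}$ in $D^c$ are integrable and lie at distance at least $\pi$ from $D$. So
\[
\int_{D^c}\big(|x-x'|+\sqrt{t-t'}\big)^{-4}d(x')^{-2}\,\rmd x'\le C(t-t')^{-1/2},\qquad x\in D .
\]
Since $\int_{-a}^t(t-t')^{-1/2}|t'|^{\theta-1/2}\rmd t'\le C$, these products contribute a bounded field. Their differences obey the same bounds with an extra factor $[\delta v]+[\delta q]$. Altogether,
\begin{equation}\label{eq:q}
[q']=o(1),\qquad[\delta q']\le o(1)\big([\delta v]+[\delta q]\big).
\end{equation}

By \eqref{eq:v} and \eqref{eq:q}, for small $a$ the map is a contraction of the unit ball of the norm $\max([v],2C_1[q])$, uniformly in $\zeta$, and $y\in B$. The map is continuous in $\zeta$, so the fixed point and $y$ are too.
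\end{proof}

\subsection{Verification of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:simple}]
In both cases $\|U(-\tau)\|_\infty\ge c\tau^{-1/2}$ for small $\tau$. In case i) this is part of Assumption \ref{aspt:U}. In case ii), the function $\tau^{1/2}\|U(-\tau)\|_\infty$ is continuous and periodic in $\log\tau$. It never vanishes, because uniqueness and self-similarity would otherwise force $U=0$.

Choose $x_\tau$ with $|U(-\tau,x_\tau)|\ge c\tau^{-1/2}$. The upper bound on $U$ forces $x_\tau\to0$. Apply Theorem \ref{thm:shadow} with $x_0=x-x_\tau$ in case i), and Theorem \ref{thm:poly} in case ii). On the corresponding event,
\[
|u(T,x)|\ge(c-o(1))\tau^{-1/2},\qquad|u(T,x')|=o(\tau^{-1/2}).
\]
Take $\tau=(c/2\lambda)^2$. Then $\mathcal V>\lambda$ on this event for large $\lambda$. In case i) the event has probability at least $\exp(-C\lambda^{9\kappa}\log\lambda)$, which exceeds $\exp(-\lambda^{1/11})$ for large $\lambda$ by \eqref{eq:kappa}. In case ii) its probability is at least a power of $1/\lambda$.
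\end{proof}

\end{document}
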